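\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,booktabs,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\expn}{\mathbb{E}}
\DeclareMathOperator{\mass}{mass}

\begin{document}

\title{Sharp Thresholds for Quantum Group Testing\\ and Search with Wildcards}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the quantum query complexity of group testing and of search with wildcards, including the leading constants. Earlier work gave the order of growth for both problems.

For group testing with at most $k$ defectives among $n$ items, we show that $(\frac{\pi}{2}+o(1))\sqrt{k}$ queries suffice to find all defectives with vanishing error. If $n-k\to\infty$, then with any smaller constant the success probability tends to zero. More generally, suppose that there are exactly $k$ defectives and that the test outcome is a fixed, eventually constant Boolean function of the number of defectives in the pool. The transition then occurs at $\pi\sqrt{k}/(2\lambda)$ queries, where $\lambda$ is the norm of an explicit tridiagonal matrix. For tests with threshold $t$ this is $\frac{\pi}{2}\sqrt{k/t}$.

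For search with wildcards on $n$ bits, we show that the same sharp transition occurs at $\sqrt{n}$ queries.
\end{abstract}

\section{Introduction}

\subsection{Group testing}

In group testing~\cite{dorfman,duhwang}, an unknown set of $k$ defectives has to be found among $n$ items. A test takes a pool of items and reports whether the pool contains a defective. Each test gives one bit, so a classical algorithm needs about $\log_2\binom{n}{k}$ tests. A quantum algorithm may test a superposition of pools. It then needs only $\Theta(\sqrt{k})$ tests, however large $n$ is~\cite{belovs}. Much of the classical theory is about leading constants, and about how they depend on the type of test. We answer these two questions for quantum algorithms.

\subsection{Search with wildcards}

In search with wildcards~\cite{am}, the unknown is a string of $n$ bits. A query guesses the bits on some set of positions, and the answer says whether the whole guess is correct. Classically about $n$ queries are needed, while the quantum query complexity is $\Theta(\sqrt{n})$~\cite{am,belovs}.

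\subsection{Model}

A problem consists of a finite set $\X$ of inputs, a finite set of queries, and an answer $x(q)\in\{0,1\}$ for each input $x$ and query $q$. The goal is to output $x$.

\subsubsection{Algorithms}
The oracle acts as $O_x\ket{q}\ket{z}=(-1)^{x(q)}\ket{q}\ket{z}$, where the second register is workspace. The query set includes a \emph{null query}, whose answer is always $0$. This is equivalent to the usual oracle that adds $x(q)$ to a bit. An algorithm alternates oracle calls with unitaries that do not depend on $x$, and ends with a measurement. Only oracle calls are counted. Randomness and intermediate measurements can be simulated in this model at no cost.

\subsubsection{Group testing}
A \emph{test function} is a map $h\colon\{0,1,2,\dots\}\to\{0,1\}$ that is eventually constant but not constant. We write $u$ for the largest $w$ with $h(w-1)\neq h(w)$. The input is a $k$-subset $A$ of $[n]=\{1,\dots,n\}$, and the query $S\subseteq[n]$ has answer $h(|S\cap A|)$. The usual \emph{OR test} has $h(w)=1$ exactly when $w\geq1$. For OR tests we also consider the weaker promise $|A|\leq k$.

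Let $J_h$ be the symmetric matrix indexed by $0,\dots,u$ whose only nonzero entries are
\begin{align}
J_h(w-1,w)=J_h(w,w-1)=\sqrt{w}\qquad\text{whenever } h(w-1)\neq h(w).
\end{align}
We write $\lambda_h=\|J_h\|$ for its operator norm. Since $J_h$ has nonnegative entries, $\lambda_h$ is also its largest eigenvalue.

\subsubsection{Search with wildcards}
The input is $x\in\{0,1\}^n$. A query is a pair $(S,y)$ with $S\subseteq[n]$ and $y\in\{0,1\}^S$. Its answer is $1$ exactly when $x_S=y$.

\subsection{Related work}

Ambainis and Montanaro~\cite{am} proved the bounds $\Omega(\sqrt{k})$ and $O(k\log k)$ for quantum group testing, and $\Omega(\sqrt{n})$ and $O(\sqrt{n}\log n)$ for search with wildcards. Belovs~\cite{belovs} closed both gaps up to constant factors, by giving a dual adversary solution of value $\pi\sqrt{k}$ for group testing. He also studied other symmetric test functions, and left exact-weight and threshold functions as an open problem. Later work treated a gapped version of group testing~\cite{abrw}, restricted families of wildcard queries~\cite{cmprs}, and majority tests~\cite{knw}. The general conversions of adversary solutions into algorithms~\cite{lmrss,by} lose a factor that depends on the error probability, so they do not determine the leading constant. To our knowledge, this constant was not known for any of the problems considered here.

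Leading constants are known for a few other quantum query problems. With vanishing error, unordered search takes $\frac{\pi}{4}\sqrt{n}$ queries~\cite{grover,zalka}, and reading an $n$-bit string takes $\frac{n}{2}$ queries~\cite{vandam,fggs}, up to lower-order terms. Carolan and Childs~\cite{cc} recently matched the lower bound $\frac1\pi\ln n$ of~\cite{hns} for ordered search.

\subsection{Contributions and outline}

We say that a family of problems has a \emph{sharp threshold} at $T^*$ if the following holds for all fixed $\delta,\eps\in(0,1)$ and all sufficiently large instances. Some algorithm with at most $(1+\delta)T^*$ queries errs with probability at most $\eps$ on every input. Every algorithm with at most $(1-\delta)T^*$ queries succeeds with probability at most $\eps$ on a uniformly random input.

\begin{theorem}\label{thm:main}
Fix a test function $h$, and let $k\to\infty$ and $n-k\to\infty$. Then group testing has a sharp threshold at
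\begin{align}
T^*=\frac{\pi}{2\lambda_h}\sqrt{k}.
\end{align}
The upper bound holds for all $n\geq k$, and for OR tests it also holds under the promise $|A|\leq k$. Search with wildcards has a sharp threshold at $T^*=\sqrt{n}$.
\end{theorem}

Table~\ref{tab:results} lists some special cases. We prove the upper bounds in Section~\ref{sec:upper} and the lower bounds in Section~\ref{sec:lower}. The main new tool is Lemma~\ref{lem:packet}, which turns a suitable family of one-query steps into an algorithm with a loss of only $1+o(1)$. Section~\ref{sec:discussion} discusses the results and Section~\ref{sec:open} lists open problems.

\begin{table}[!t]
\renewcommand{\arraystretch}{1.3}
\caption{Sharp thresholds for the number of quantum queries. Here $w$ is the number of defectives in the pool and $t\geq1$ is fixed.\label{tab:results}}
\centering
\begin{tabular}{llccc}\toprule
Problem & Answer is $1$ when & $T^*$ & Upper bound & Lower bound\\\midrule
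OR tests & $w\geq1$ & $\frac{\pi}{2}\sqrt{k}$ & Prop.~\ref{prop:or} & Prop.~\ref{prop:lowgt}\\
Threshold tests & $w\geq t$ & $\frac{\pi}{2}\sqrt{k/t}$ & Prop.~\ref{prop:general} & Prop.~\ref{prop:lowgt}\\
Exact-weight tests & $w=t$ & $\frac{\pi}{2}\sqrt{k/(2t+1)}$ & Prop.~\ref{prop:general} & Prop.~\ref{prop:lowgt}\\
General tests & $h(w)=1$ & $\frac{\pi}{2}\sqrt{k}/\lambda_h$ & Prop.~\ref{prop:general} & Prop.~\ref{prop:lowgt}\\\midrule
Search with wildcards & $x_S=y$ & $\sqrt{n}$ & Prop.~\ref{prop:wild} & Prop.~\ref{prop:lowwild}\\\bottomrule
\end{tabular}
\end{table}

\section{Upper bounds}\label{sec:upper}

Following Barnum, Saks and Szegedy~\cite{bss}, we describe an algorithm by the Gram matrices of its states. These matrices are indexed by $\X$. An algorithm starts at the all-ones matrix $\one$, and it identifies the input if it reaches the identity $I$. For a positive semidefinite matrix $M\succeq0$, let $\mass(M)$ be its largest diagonal entry.

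A \emph{move} is a pair $(\alpha,\beta)$ such that, for some vectors $v_x$ of arbitrary norm, $\alpha$ is the Gram matrix of the $v_x$ and $\beta$ is the Gram matrix of the $O_xv_x$. Equivalently, there are matrices $X_q\succeq0$ with
\begin{align}
\alpha(x,y)=\sum_qX_q(x,y),\qquad \beta(x,y)=\sum_q(-1)^{x(q)+y(q)}X_q(x,y).
\end{align}
So $\alpha$ and $\beta$ have the same diagonal, and the moves form a convex cone. The cone is closed because $X_q\preceq\alpha$. In particular, an integral of moves with nonnegative weights is a move.

The first lemma says that an algorithm may borrow a small matrix $R$ in every step and pay for it only once. This is the catalyst idea of Belovs and Yolcu~\cite{by}, applied to moves that vary with time.

\begin{lemma}\label{lem:reserve}
Let $(\alpha_t,\beta_t)$ be moves for $t=1,\dots,T$, and put $G_0=\one$ and $G_t=G_{t-1}+\beta_t-\alpha_t$. Suppose that $R\succeq0$ satisfies
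\begin{align}
\alpha_t\preceq G_{t-1}+R\quad(1\leq t\leq T),\qquad I\preceq G_T+R.
\end{align}
Then some $T$-query algorithm has error at most $4\mass(R)$ on every input.
\end{lemma}

\begin{IEEEproof}
In a large enough space, two families of vectors with the same Gram matrix are related by a unitary. Let the vectors $r_x$ have Gram matrix $R$, and first suppose that we start from $\ket{0}\oplus r_x$. These vectors have Gram matrix $G_0+R$.

Suppose that the Gram matrix before step $t$ is $G_{t-1}+R$. Since $G_{t-1}+R-\alpha_t\succeq0$, a unitary maps the current vectors to $v_x\oplus v_x'$, where the $v_x$ realize the $t$th move and the $v_x'$ make the null query. After one oracle call the Gram matrix is $G_t+R$.

At the end $G_T+R-I\succeq0$, so a last unitary produces vectors $\ket{x}\oplus r_x'$. All steps preserve norms, so $\|r_x'\|=\|r_x\|$. Now run the same algorithm from $\ket{0}$. By linearity its final state is within distance $2\|r_x\|$ of $\ket{x}$, so it errs with probability at most $4\|r_x\|^2$.
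\end{IEEEproof}

Next, consider a family of instances, each with a real parameter $N$. Let $L>0$ be fixed. Suppose that each instance comes with a \emph{path}: matrices $\Pi_s\succeq0$ with unit diagonal, continuous for $s\in[0,L]$ and smooth for $s\in(0,L)$, with $\Pi_0=\one$ and $\Pi_L=I$.

Call a smooth real function on $(0,L)$ \emph{tame} if, on each compact subinterval, the function and each of its derivatives have bounds that do not depend on the instance. We write $\Err(\gamma)$ for any matrix function of the form
\begin{align}
\gamma\sum_{j=0}^{M}c_j(s)\,\partial_s^j\Pi_s,
\end{align}
where the $c_j$ are tame and $M$ does not depend on the instance.

\begin{lemma}\label{lem:packet}
Suppose that there are two families of moves, continuous in $s\in(0,L)$, with the following properties.
\begin{itemize}
\item[(i)] The moves $(\tilde\alpha_s,\tilde\beta_s)$ satisfy $\tilde\beta_s-\tilde\alpha_s=N^{-1}\partial_s\Pi_s$ and $\mass(\tilde\alpha_s)\leq C$, for a constant $C$.
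\item[(ii)] The moves $(\alpha_s,\beta_s)$ satisfy
\begin{align}
\beta_s-\alpha_s=N^{-1}\partial_s\Pi_s+\Err(N^{-2}),\qquad \alpha_s\preceq\Pi_s+\Err(N^{-1})+Z_s.
\end{align}
Here $Z_s\succeq0$ is continuous in $s$, and $\mass(Z_s)\to0$ as $N\to\infty$, uniformly on compact subintervals.
\end{itemize}
Then for all $\delta,\eps>0$ and all sufficiently large $N$, some algorithm with at most $(1+\delta)LN$ queries has error at most $\eps$.
\end{lemma}

\begin{IEEEproof}
We form a smooth average of the $\Pi_s$ near $s=0$, and shift it by $1/N$ with each query. Fix a small $\eta>0$ and a smooth probability density $g$ supported in $[\eta,2\eta]$. Put $T=\lfloor(L-3\eta)N\rfloor$ and $T'=\lceil\sqrt{\eta}\,N\rceil$. For real $\tau\in[0,T]$ let
\begin{align}
g_\tau(s)=g(s-\tau/N),\qquad P_\tau=\int_0^Lg_\tau(s)\Pi_s\,ds.
\end{align}
Every $g_\tau$ is supported in $[\eta,L-\eta]$. Also put $W=\int_0^L\Pi_s\,ds$, so that $\mass(W)=L$. We apply Lemma~\ref{lem:reserve} to a sequence of moves with three phases.

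\emph{Phase 1.} Integrate the moves (i) with weight $N\int_s^Lg$. This gives a move $(\alpha',\beta')$ with
\begin{align}
\beta'-\alpha'=\int_0^L\Big(\int_s^Lg\Big)\partial_s\Pi_s\,ds=P_0-\one,\qquad \mass(\alpha')\leq2\eta CN.
\end{align}
Use the move $(\alpha'/T',\beta'/T')$ a total of $T'$ times. During this phase the current matrix $G$ is a convex combination of $\one$ and $P_0$, so $G\succeq0$. It therefore suffices to borrow $R_1=\alpha'/T'$, which has mass at most $2C\sqrt\eta$. The phase ends at $G=P_0$.

\emph{Phase 2.} For $t=1,\dots,T$, integrate the moves (ii) with weight $q_t(s)=\int_{t-1}^tg_\tau(s)\,d\tau$. Call the resulting move $(\alpha^{(t)},\beta^{(t)})$. Since $-q_t'/N=g_t-g_{t-1}$, integration by parts gives
\begin{align}\label{eq:flux}
\frac1N\int_0^Lq_t\,\partial_s\Pi_s\,ds=P_t-P_{t-1}.
\end{align}
For a term $\Err(\gamma)$, integration by parts gives
\begin{align}\label{eq:parts}
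\int_0^Lq_t\,\Err(\gamma)\,ds=\gamma\int_0^L\sum_{j=0}^M(-1)^j(q_tc_j)^{(j)}\,\Pi_s\,ds.
\end{align}
The scalar sum on the right is bounded, uniformly in $t$ and in the instance. As $\Pi_s\succeq0$, the matrix~\eqref{eq:parts} lies between $-O(\gamma)W$ and $O(\gamma)W$ in the semidefinite order. Here and below the constants may depend on $\eta$ and $g$.

We sum~\eqref{eq:flux} and use $t\leq LN$. After $t$ steps of this phase,
\begin{align}\label{eq:drift}
G=P_t+E_t,\qquad\text{where } E_t\succeq-O(tN^{-2})W\succeq-O(N^{-1})W.
\end{align}
We also have $|q_t-g_{t-1}|\leq\|g'\|_\infty/N$ and $q_t\leq\|g\|_\infty$. So (ii) and~\eqref{eq:parts} give
\begin{align}
\alpha^{(t)}\preceq P_{t-1}+O(N^{-1})W+\bar Z,\qquad\text{where } \bar Z=\|g\|_\infty\int_\eta^{L-\eta}Z_s\,ds.
\end{align}
Hence it suffices to borrow $R_2=C'W/N+\bar Z$ throughout this phase, for a large enough constant $C'$. We choose $C'$ so that also $E_T\succeq-R_2$. Note that $\mass(R_2)\to0$.

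\emph{Phase 3.} Integrate the moves (i) with weight $N\int_0^sg_T$. If $N\geq1/\eta$, this weight vanishes for $s<L-3\eta$. We obtain a move $(\alpha'',\beta'')$ with $\beta''-\alpha''=I-P_T$ and $\mass(\alpha'')\leq3\eta CN$. Use $(\alpha''/T',\beta''/T')$ a total of $T'$ times. During this phase $G-E_T$ is a convex combination of $P_T$ and $I$, so $G\succeq-R_2$. It suffices to borrow $R_2+R_3$, where $R_3=\alpha''/T'$. The phase ends at $G=I+E_T\succeq I-R_2$.

Lemma~\ref{lem:reserve} now applies with $R=R_1+R_2+R_3$. The algorithm makes at most $LN+2\lceil\sqrt\eta\,N\rceil$ queries and has error at most $20C\sqrt\eta+o(1)$. Taking $\eta$ small enough completes the proof.
\end{IEEEproof}

In the applications, $\pi_p(S)=p^{|S|}(1-p)^{n-|S|}$ denotes the probability of the set $S\subseteq[n]$ when elements are included independently with bias $p$.

\subsection{Group testing}

For group testing we call the path parameter $\theta$ and take $L=\pi/2$. For sets $A$ and $B$, put
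\begin{align}
d=\tfrac12|A\triangle B|,\qquad p=\sin^2\theta,\qquad \Pi_\theta(A,B)=(\cos\theta)^{2d}=(1-p)^d.
\end{align}
This is the Gram matrix of the product states whose $i$th qubit is $\cos\theta\ket0+\sin\theta\ket1$ for $i\in A$ and $\ket0$ otherwise. So it is a path. Entrywise we have
\begin{align}\label{eq:d}
d\,\Pi_\theta=-\tfrac12\cot\theta\;\partial_\theta\Pi_\theta .
\end{align}
Iterating~\eqref{eq:d} shows that $\Pi_\theta$, multiplied entrywise by a polynomial in $d$ of bounded degree with tame coefficients, is of the form $\Err(1)$.

\subsubsection{OR tests}

To handle the promise $|A|\leq k$ we need a rough estimate of $|A|$. For this we use a result of Ambainis, Belovs, Regev and de Wolf~\cite{abrw}: for integers $1\leq b\leq m$, one can distinguish $|A|\leq m$ from $|A|\geq m+b$ with error at most $1/3$, using $O(\sqrt{m/b})$ quantum OR tests. The vectors in the following proof are, up to scaling, those of Belovs~\cite[Section~3]{belovs}.

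\begin{proposition}\label{prop:or}
Let $\delta,\eps>0$. For all sufficiently large $k$ and all $n$, a set $A\subseteq[n]$ with $|A|\leq k$ can be found with error at most $\eps$ using at most $(1+\delta)\frac\pi2\sqrt k$ OR tests.
\end{proposition}

\begin{IEEEproof}
Let $b=\lceil k^{1/4}\rceil$. Run a binary search over the multiples $m$ of $b$, repeating the algorithm of~\cite{abrw} $O(\log k)$ times at each step. With high probability, an answer ``small'' implies $|A|<m+b$, and an answer ``large'' implies $|A|>m$. After $O(k^{3/8}\log^2k)$ queries we thus have, with probability $1-o(1)$, an integer $\hat k\leq k$ with $0\leq\hat k-|A|\leq2b$.

Now add $k-\hat k$ dummy items and declare them defective. A pool that contains a dummy has a known answer, so one query to the enlarged instance costs one real query. We may therefore assume that
\begin{align}
0\leq z_A\leq z,\qquad\text{where } z_A=k-|A| \text{ and } z=2b.
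\end{align}

Put $\rho=p/(1-p)=\tan^2\theta$ and define
\begin{align}
a_A=(1-p)^{-|A|/2}\sum_{S:\,S\cap A=\emptyset}\sqrt{\pi_p(S)}\,\ket S,\qquad
b_A=\frac{(1-p)^{-|A|/2}}{\sqrt{k\rho}}\sum_{S:\,|S\cap A|=1}\sqrt{\pi_p(S)}\,\ket S.
\end{align}
Listing the possible intersections of $S$ with $A\cup B$ gives
\begin{align}
\ip{a_A}{a_B}=\Pi_\theta,\qquad
\ip{a_A}{b_B}=\frac{|B\setminus A|\tan\theta}{\sqrt k}\,\Pi_\theta,\qquad
\ip{b_A}{b_B}=\frac{|A\cap B|+\rho\,|A\setminus B|\,|B\setminus A|}{k}\,\Pi_\theta,
\end{align}
where $\Pi_\theta$ stands for its $(A,B)$ entry. The oracle maps $(a_A+b_A)/\sqrt2$ to $(a_A-b_A)/\sqrt2$. The resulting move satisfies
\begin{align}\label{eq:ormove}
\beta_\theta-\alpha_\theta=-\frac{2d\tan\theta}{\sqrt k}\,\Pi_\theta=\frac1{\sqrt k}\,\partial_\theta\Pi_\theta,\qquad
\alpha_\theta(A,A)=\frac12+\frac{|A|}{2k}\leq1.
\end{align}
This is condition (i) of Lemma~\ref{lem:packet} with $N=\sqrt k$. It also gives the first half of condition (ii) for the same move.

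For the second half, substitute $|A\cap B|=k-d-\frac12(z_A+z_B)$ and $|A\setminus B|\,|B\setminus A|=d^2-\frac14(z_A-z_B)^2$. Writing $F$ for the diagonal matrix with entries $z_A$, we get
\begin{align}\label{eq:sizes}
\alpha_\theta=\Pi_\theta+\Err(k^{-1/2})-\frac{F\Pi_\theta+\Pi_\theta F}{4k}-\frac{\rho\,(F^2\Pi_\theta+\Pi_\theta F^2)}{8k}+\frac{\rho\,F\Pi_\theta F}{4k}.
\end{align}
If $Y$ is diagonal with entries in $[0,y]$, then expanding $(yI+Y)\Pi_\theta(yI+Y)\succeq0$ gives
\begin{align}
-(Y\Pi_\theta+\Pi_\theta Y)\preceq y\,\Pi_\theta+y^{-1}Y\Pi_\theta Y.
\end{align}
The right side is positive semidefinite and has mass at most $2y$. Apply this with $(Y,y)=(F,z)$ and $(Y,y)=(F^2,z^2)$. The last three terms of~\eqref{eq:sizes} are then bounded above by a matrix $Z_\theta\succeq0$ of mass at most $(z+\rho z^2)/(2k)$. This tends to zero uniformly on compact subintervals of $(0,\pi/2)$. So Lemma~\ref{lem:packet} applies, with $LN=\frac\pi2\sqrt k$.
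\end{IEEEproof}

\subsubsection{General test functions}

For a general test function we use a superposition over the number of defectives in the pool. The amplitudes come from the top eigenvector of $J_h$.

\begin{proposition}\label{prop:general}
Fix a test function $h$ and $\delta,\eps>0$. For all sufficiently large $k$ and all $n\geq k$, a $k$-subset of $[n]$ can be found with error at most $\eps$ using at most $(1+\delta)\pi\sqrt k/(2\lambda_h)$ queries.
\end{proposition}

\begin{IEEEproof}
We first find $u-1$ defectives. Choose $Q\subseteq[n]$ with bias $1/k$, and use one query to Fourier sample the function $S\mapsto(-1)^{h(|S\cap A|)}$ on the subsets of $Q$, as in~\cite{am}. The outcome is always a subset of $Q\cap A$. With probability bounded below by a positive constant, $|Q\cap A|=u$. The function is then a fixed nonconstant function of $u$ bits, so the outcome is nonempty with constant probability. By symmetry, a random element of a nonempty outcome is uniform in $A$. So $\lceil\log k\rceil$ repetitions yield a set $U$ of $u-1$ distinct defectives with probability $1-o(1)$.

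Remove $U$ from the set of items. On the remaining items we can still make $h$-tests. We can also make OR tests, by adding $U$ to the pool, because $h(u-1+w)\neq h(u-1)$ exactly when $w\geq1$. The number of defectives has dropped by a constant, and we call it $k$ again. Put $N=\sqrt k/\lambda_h$. The move in~\eqref{eq:ormove}, multiplied by $\lambda_h$, satisfies condition (i) of Lemma~\ref{lem:packet} with $C=\lambda_h$.

For condition (ii), define the unit vectors
\begin{align}
e_w^A=\Big[\tbinom kw p^w(1-p)^{k-w}\Big]^{-1/2}\sum_{S:\,|S\cap A|=w}\sqrt{\pi_p(S)}\,\ket S\qquad(0\leq w\leq u).
\end{align}
Now $|A\setminus B|=|B\setminus A|=d$. Summing over $i=|S\cap A\cap B|$ gives
\begin{align}\label{eq:overlap}
\ip{e_w^A}{e_{w'}^B}=\Pi_\theta\sum_{i=0}^{\min(w,w')}(\tan\theta)^{w+w'-2i}\,
\frac{\binom{k-d}{i}\binom d{w-i}\binom d{w'-i}}{\sqrt{\binom kw\binom k{w'}}}.
\end{align}

The sum is a polynomial in $d$ of degree at most $2u$. Consider its $i$th term, and put $j=w+w'-2i$. The coefficient of $d^a$ in $\binom{k-d}i$ is $O(k^{i-a})$. The other two binomials in the numerator do not depend on $k$, and the denominator is $\Theta(k^{i+j/2})$. So the contribution of a given pair $(i,a)$ has coefficients of size $O(k^{-a-j/2})$, times a power of $\tan\theta$. This is $O(1/k)$ except in two cases.
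\begin{itemize}
\item If $a=j=0$, then $w=w'=i$ and the contribution is $1$.
\item If $a=0$ and $j=1$, then $\{w,w'\}=\{i,i+1\}$ and the contribution is $d\tan\theta\sqrt{(i+1)/(k-i)}$.
\end{itemize}
Let $J$ be the symmetric matrix with $J(w-1,w)=J(w,w-1)=\sqrt w$ for all $1\leq w\leq u$, and zeros elsewhere. By~\eqref{eq:d}, as a matrix indexed by $(A,B)$,
\begin{align}\label{eq:expansion}
\ip{e_w^A}{e_{w'}^B}=\delta_{ww'}\Pi_\theta-\frac{J(w,w')}{2\sqrt k}\,\partial_\theta\Pi_\theta+\Err(1/k).
\end{align}

Let $f$ be a real unit vector with $J_hf=\lambda_hf$, and put $v_A=\sum_wf_we_w^A$. An $h$-test replaces $f$ by $Hf$, where $H$ is diagonal with entries $(-1)^{h(w)}$. Since $J-HJH=2J_h$, equation~\eqref{eq:expansion} shows that this move satisfies $\alpha_\theta=\Pi_\theta+\Err(k^{-1/2})$ and
\begin{align}
\beta_\theta-\alpha_\theta=\frac{f^{\mathsf T}(J-HJH)f}{2\sqrt k}\,\partial_\theta\Pi_\theta+\Err(1/k)=\frac{\lambda_h}{\sqrt k}\,\partial_\theta\Pi_\theta+\Err(1/k).
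\end{align}
This is condition (ii) with $Z_\theta=0$. None of the scalar coefficients depends on $n$, so Lemma~\ref{lem:packet} gives the result uniformly in $n$.
\end{IEEEproof}

For threshold $t$, the nonzero part of $J_h$ is a single edge of weight $\sqrt t$, so $\lambda_h=\sqrt t$. For exact weight $t$, it is a path with weights $\sqrt t$ and $\sqrt{t+1}$, so $\lambda_h=\sqrt{2t+1}$. These are the values in Table~\ref{tab:results}.

\subsection{Search with wildcards}

Here the path runs through superpositions of partial views of $x$. Such states, with views of a fixed size, were used in~\cite{am}.

\begin{proposition}\label{prop:wild}
Let $\delta,\eps>0$. For all sufficiently large $n$, search with wildcards can be solved with error at most $\eps$ using at most $(1+\delta)\sqrt n$ queries.
\end{proposition}

\begin{IEEEproof}
Take $L=1$, $N=\sqrt n$ and $p=s^2$. Write $x^i$ for $x$ with the $i$th bit flipped, and define
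\begin{align}
a_x=\sum_S\sqrt{\pi_p(S)}\,\ket{S,x_S},\qquad
b_x=\frac1{\sqrt{np}}\sum_S\sum_{i\in S}\sqrt{\pi_p(S)}\,\ket{S,(x^i)_S}.
\end{align}
Let $d$ be the Hamming distance between $x$ and $y$. The Gram matrix of the $a_x$ is $\Pi_s(x,y)=(1-s^2)^d$, and this is a path. Only sets $S$ that contain at most two of the $d$ differing positions contribute to the other inner products, and we find
\begin{align}
\ip{a_x}{b_y}=\frac{d\,s}{(1-s^2)\sqrt n}\,\Pi_s,\qquad
\ip{b_x}{b_y}=\Big(1-\frac dn+\frac{d(d-1)s^2}{n(1-s^2)^2}\Big)\Pi_s.
\end{align}
The oracle maps $(a_x+b_x)/\sqrt2$ to $(-a_x+b_x)/\sqrt2$. Entrywise we have $d\,\Pi_s=-\frac{1-s^2}{2s}\,\partial_s\Pi_s$. So this move satisfies
\begin{align}
\beta_s-\alpha_s=\frac1{\sqrt n}\,\partial_s\Pi_s,\qquad \alpha_s=\Pi_s+\Err(n^{-1/2}),\qquad \mass(\alpha_s)=1.
\end{align}
It meets both conditions of Lemma~\ref{lem:packet}.
\end{IEEEproof}

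\section{Lower bounds}\label{sec:lower}

We use the multiplicative adversary method of \v{S}palek~\cite{spalek}, which builds on~\cite{asw}. For a query $q$, let $O_q$ be the diagonal operator on $\mathbb C^{\X}$ with entries $(-1)^{x(q)}$. Let $\ket\omega\in\mathbb C^\X$ be the uniform superposition. We include the short proof of the version that we need, which allows one output to be correct for several inputs.

\begin{lemma}\label{lem:adv}
Let $\Gamma$ be a positive definite operator on $\mathbb C^\X$ with $O_q\Gamma O_q\preceq\gamma\Gamma$ for all $q$. Let $b>0$, and let $P$ project onto the eigenspaces of $\Gamma$ with eigenvalue less than $b$. Suppose that each output is correct for at most $M$ inputs. Then the success probability $p_{\mathrm{succ}}$ of a $T$-query algorithm on a uniformly random input satisfies
\begin{align}
\sqrt{p_{\mathrm{succ}}}\leq\sqrt{\gamma^T\bra\omega\Gamma\ket\omega/b}+\sqrt{M\max_xP(x,x)}.
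\end{align}
\end{lemma}

\begin{IEEEproof}
Run the algorithm with the input held in an extra register, initially in the state $\ket\omega$. Unitaries on the registers of the algorithm do not change the expectation of $\Gamma$. An oracle call applies $O_q$ controlled on $q$, so it multiplies this expectation by at most $\gamma$. By Markov's inequality, the final state $\Psi$ satisfies $\|(I-P)\Psi\|^2\leq\gamma^T\bra\omega\Gamma\ket\omega/b$.

Let $\Lambda_o$ project onto the inputs for which the output $o$ is correct, and let $\Lambda=\sum_o\Lambda_o\otimes\ket o\bra o$. Then $\|\Lambda P\|^2\leq\max_o\operatorname{tr}(\Lambda_oP)\leq M\max_xP(x,x)$. The result follows from $\sqrt{p_{\mathrm{succ}}}=\|\Lambda\Psi\|\leq\|(I-P)\Psi\|+\|\Lambda P\|$.
\end{IEEEproof}

\subsection{Group testing}

The problem already has its full asymptotic cost when the number of non-defective items is a large constant. Only pools of bounded size are informative in that case, so a first-order expansion in $k^{-1/2}$ suffices.

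\begin{proposition}\label{prop:lowgt}
Fix a test function $h$ and $\delta\in(0,1)$, and let $k\to\infty$ and $n-k\to\infty$. An algorithm with $T\leq(1-\delta)\pi\sqrt k/(2\lambda_h)$ queries finds a uniformly random $k$-subset of $[n]$ with probability $o(1)$.
\end{proposition}

\begin{IEEEproof}
Fix an integer $r\geq1$ and a real $\kappa>0$, and put $m=k+r$. Eventually $m\leq n$. Implied constants in this proof depend only on $h$, $r$ and $\kappa$, and error terms for operators are in operator norm.

\emph{Step 1: reduction.} Embed $[m]$ into $[n]$ by a random injection, and treat the other items as non-defective. This gives an algorithm that has the same success probability on every $k$-subset of $[m]$. We let it output the complement of its guess.

Now take $\X=[m]^r$, and for $x\in\X$ answer the queries according to the defective set $[m]\setminus\{x_1,\dots,x_r\}$. The entries of a uniformly random $x$ are distinct with probability $1-O(1/m)$. So it suffices to bound the probability that the output is an $r$-set equal to $\{x_1,\dots,x_r\}$. Each output is correct for at most $M=r!$ inputs.

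\emph{Step 2: the operator $\Gamma$.} Let $\ket\mu\in\mathbb C^m$ be the uniform superposition, so that $\ket\omega=\ket\mu^{\otimes r}$. Put $D=\sum_{i=1}^r(I-\ket\mu\bra\mu)_i$, where the subscript gives the tensor factor. Define an increasing sequence $\varphi(0)=1,\varphi(1),\dots,\varphi(r)$ by
\begin{align}\label{eq:phi}
\frac{\varphi(j+1)-\varphi(j)}{\sqrt{\varphi(j)\varphi(j+1)}}=\frac{\kappa}{\sqrt{(j+1)(r-j)}}\qquad(0\leq j<r),
\end{align}
and let $\Gamma=\varphi(D)$. Then $\Gamma\succeq I$ and $\bra\omega\Gamma\ket\omega=1$. We will show that for every pool $S\subseteq[m]$,
\begin{align}\label{eq:growth}
O_S\Gamma O_S\preceq\Big(1+\frac{2\kappa\lambda_h}{\sqrt m}+O\Big(\frac1m\Big)\Big)\Gamma.
\end{align}
Let $\sigma=|S|$. If $\sigma=0$ or $\sigma\geq u+r$, the answer does not depend on $x$, and~\eqref{eq:growth} is trivial. So assume that $0<\sigma<u+r$.

\emph{Step 3: expansion.} Let $\ket\nu$ be the uniform superposition over $[m]\setminus S$. Define $D_0$ and $\Gamma_0$ like $D$ and $\Gamma$, with $\nu$ in place of $\mu$. We have
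\begin{align}
\ket\mu=\sqrt{1-\sigma/m}\,\ket\nu+\frac1{\sqrt m}\sum_{a\in S}\ket a.
\end{align}
Let $V$ be the $r$th tensor power of the plane rotation that maps $\ket\nu$ to $\ket\mu$. Then $\Gamma=V\Gamma_0V^*$ and
\begin{align}
V=I+\frac{E-E^*}{\sqrt m}+O\Big(\frac1m\Big),\qquad\text{where } E=\sum_{i=1}^r\sum_{a\in S}(\ket a\bra\nu)_i.
\end{align}

Extend $\ket\nu$ and the vectors $\ket a$, $a\in S$, to an orthonormal basis of $\mathbb C^m$. The added vectors are supported outside $S$. Say that a product of $r$ basis vectors has \emph{type} $(j,c)$ if exactly $j$ of its factors differ from $\ket\nu$, and exactly $c$ distinct elements of $S$ occur among its factors. Note that $c\leq j$. Such a product is an eigenvector of $\Gamma_0$ with eigenvalue $\varphi(j)$, and of $O_S$ with eigenvalue $(-1)^{h(\sigma-c)}$. In particular $\Gamma_0$ commutes with $O_S$. Putting $E_h=\frac12(E-O_SEO_S)$, we obtain
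\begin{align}\label{eq:comm}
O_S\Gamma O_S-\Gamma=-\frac2{\sqrt m}\,[E_h-E_h^*,\Gamma_0]+O\Big(\frac1m\Big).
\end{align}

\emph{Step 4: the commutator.} The operator $E$ maps type $(j,c)$ to types $(j+1,c)$ and $(j+1,c+1)$. The operator $E_h$ keeps only the blocks that change the answer. These go from $(j,c)$ to $(j+1,c+1)$, where $h(\sigma-c)\neq h(\sigma-c-1)$.

Such a block is a $0/1$ matrix. Each column has $(r-j)(\sigma-c)$ ones, since we replace a factor $\ket\nu$ by a new element of $S$. Each row has at most $c+1\leq j+1$ ones, since we undo this at an element of $S$ that occurs exactly once. The norm of a nonnegative matrix is at most the geometric mean of its largest row sum and its largest column sum. So the block has norm at most
\begin{align}
\sqrt{(j+1)(r-j)}\;J_h(\sigma-c-1,\sigma-c).
\end{align}

Extend $J_h$ by zeros. For a vector $\psi$, let $\psi_{j,c}$ be its component of type $(j,c)$, and put $y_{j,c}=\sqrt{\varphi(j)}\,\|\psi_{j,c}\|$. Using~\eqref{eq:phi},
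\begin{align}
\big|\ip{\psi}{[E_h-E_h^*,\Gamma_0]\psi}\big|
&\leq2\sum_{j,c}\big(\varphi(j+1)-\varphi(j)\big)\,\big|\ip{\psi_{j+1,c+1}}{E_h\psi_{j,c}}\big|\nonumber\\
&\leq\kappa\sum_{j,c}2J_h(\sigma-c-1,\sigma-c)\,y_{j,c}\,y_{j+1,c+1}\nonumber\\
&\leq\kappa\lambda_h\sum_{j,c}y_{j,c}^2=\kappa\lambda_h\ip\psi{\Gamma_0\psi}.
\end{align}
The last inequality holds because the terms with a fixed value of $j-c$ make up the quadratic form of $J_h$. Together with~\eqref{eq:comm}, $\|\Gamma-\Gamma_0\|=O(m^{-1/2})$ and $\Gamma\succeq I$, this proves~\eqref{eq:growth}.

\emph{Step 5: conclusion.} Apply Lemma~\ref{lem:adv} with $b=\varphi(r)$. Then $P=I-(I-\ket\mu\bra\mu)^{\otimes r}$, so $P(x,x)\leq r/m$. By~\eqref{eq:growth} and the bound on $T$,
\begin{align}\label{eq:limsup}
\limsup_{k\to\infty}p_{\mathrm{succ}}\leq e^{(1-\delta)\pi\kappa}/\varphi(r).
\end{align}
By Step 1 this bound holds for the original algorithm, for every $r$ and $\kappa$. Since $(j+1)(r-j)\geq r$, equation~\eqref{eq:phi} gives, as $r\to\infty$,
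\begin{align}
\ln\varphi(r)=\sum_{j=0}^{r-1}2\operatorname{arsinh}\frac{\kappa}{2\sqrt{(j+1)(r-j)}}\;\longrightarrow\;\kappa\int_0^1\frac{dx}{\sqrt{x(1-x)}}=\pi\kappa.
\end{align}
So the left side of~\eqref{eq:limsup} is at most $e^{-\delta\pi\kappa}$. Letting $\kappa\to\infty$ completes the proof.
\end{IEEEproof}

Some condition on $n-k$ is necessary. For $n=k+1$ and OR tests, Grover's algorithm finds the one non-defective item with about $\frac\pi4\sqrt k$ queries.

\subsection{Search with wildcards}

Cornelissen et al.~\cite{cmprs} characterized the complexity of wildcard problems, up to constant factors, in terms of standard deviations on subcubes. A similar standard deviation controls the growth factor $\gamma$ below.

\begin{proposition}\label{prop:lowwild}
Fix $\delta\in(0,1)$. An algorithm with $T\leq(1-\delta)\sqrt n$ wildcard queries finds a uniformly random $x\in\{0,1\}^n$ with probability $o(1)$.
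\end{proposition}

\begin{IEEEproof}
Fix $\kappa>0$. Implied constants depend only on $\delta$ and $\kappa$. For $0\leq\ell\leq n$ put
\begin{align}
\zeta(\ell)=\sqrt{(\delta/4)^2+2\ell/n}.
\end{align}
Then $\zeta$ is bounded, $\zeta'=1/(n\zeta)=O(1/n)$, and $\zeta''=O(1/n^2)$. Index the Fourier basis of $\mathbb C^\X$ by the sets $U\subseteq[n]$, and let $\Gamma$ be diagonal in this basis with eigenvalues $e^{\kappa\zeta(|U|)}$.

Consider a query $(S,y)$ with $\sigma=|S|\geq1$; a query with $S=\emptyset$ has a constant answer. The operator $O_{S,y}$ is block diagonal in the Fourier basis, with one block for each value of $U\setminus S$. On each block it equals $I-2gg^*$, where $g$ has entries $\pm2^{-\sigma/2}$. On this block,
\begin{align}
\Gamma^{1/2}O_{S,y}\Gamma^{-1/2}=I-2g_+g_-^*,\qquad\text{where } g_\pm=\Gamma^{\pm1/2}g.
\end{align}
Let $K=\|g_+\|^2\|g_-\|^2$, and note that $\ip{g_-}{g_+}=1$. On a plane containing $g_+$ and $g_-$, this operator has determinant $-1$ and squared Frobenius norm $4K-2$. On the orthogonal complement it is the identity. Its norm is therefore
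\begin{align}\label{eq:norm}
\sqrt K+\sqrt{K-1}\leq e^{\sqrt{K-1}}.
\end{align}

Let $X$ and $X'$ be independent, each distributed as $|U\setminus S|+\mathrm{Bin}(\sigma,\frac12)$. Their fourth central moments are $O(n^2)$, so $\expn(\zeta(X)-\zeta(X'))^4=O(n^{-2})$. Hence
\begin{align}
K=\expn\cosh\big(\kappa(\zeta(X)-\zeta(X'))\big)=1+\kappa^2\operatorname{Var}\zeta(X)+O(n^{-2}).
\end{align}
Since $\expn X\geq\sigma/2$, we have $\zeta'(\expn X)\leq1/\sqrt{n\sigma}$. A Taylor expansion at $\expn X$ gives
\begin{align}
\sqrt{\operatorname{Var}\zeta(X)}\leq\zeta'(\expn X)\frac{\sqrt\sigma}2+O\Big(\frac1n\Big)\leq\frac1{2\sqrt n}+O\Big(\frac1n\Big).
\end{align}
Squaring~\eqref{eq:norm}, we may take $\gamma=\exp(\kappa/\sqrt n+O(1/n))$ in Lemma~\ref{lem:adv}.

Apply that lemma with $M=1$ and $b=e^{\kappa(1-\delta/2)}$. We have $\bra\omega\Gamma\ket\omega=e^{\kappa\delta/4}$ and
\begin{align}
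P(x,x)\leq\Pr\big[\mathrm{Bin}(n,\tfrac12)<(1-\delta/2)^2\,n/2\big]=o(1).
\end{align}
So $\limsup p_{\mathrm{succ}}\leq e^{-\kappa\delta/4}$. Letting $\kappa\to\infty$ completes the proof.
\end{IEEEproof}

Propositions~\ref{prop:or}--\ref{prop:lowwild} together prove Theorem~\ref{thm:main}.

\section{Discussion}\label{sec:discussion}

In all the problems above, the leading constant is the same for every fixed error probability in $(0,1)$. This differs from unordered search, where the success probability rises gradually with the number of queries. For group testing the constant also does not depend on the density of the defectives, as long as $n-k\to\infty$.

For OR tests, the threshold is half the value $\pi\sqrt k$ of the adversary solution in~\cite{belovs}. The general conversion of~\cite{by} uses the whole solution in every step, with a small weight, so that most of the state is idle. In Phase 2 of Lemma~\ref{lem:packet}, each step uses only a narrow range of biases, and almost the whole state takes part in the query. The angle $\theta$ then advances at the constant rate $\lambda_h/\sqrt k$. So the schedule of biases $p=\sin^2\theta$ is the same for every test function, and only its speed depends on $h$.

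\section{Open problems}\label{sec:open}

\subsection{Growing thresholds}
Our proofs keep $h$ fixed as $k\to\infty$, so they address the question in~\cite{belovs} about threshold and exact-weight functions only for fixed $t$. How fast may $t$ grow before the formulas in Table~\ref{tab:results} fail?

\subsection{Second-order terms and exact algorithms}
We have shown that the transition for group testing has width $o(\sqrt k)$, but we have not determined its order. We also do not know whether algorithms that never err can attain the same constants.

\subsection{Gate complexity}
The unitaries in Lemma~\ref{lem:reserve} are specified through Gram matrices, and we make no claim about their circuit size. For gapped group testing, a time-efficient algorithm is given in~\cite{abrw}. Can the optimal constants be attained with a number of gates per query that is nearly linear in $n$?

\begin{thebibliography}{99}

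\bibitem{abrw}
A.~Ambainis, A.~Belovs, O.~Regev, and R.~de~Wolf, ``Efficient Quantum Algorithms for (Gapped) Group Testing and Junta Testing,'' \emph{ACM-SIAM Symposium on Discrete Algorithms (SODA)}, 2016. arXiv:1507.03126.

\bibitem{am}
A.~Ambainis and A.~Montanaro, ``Quantum Algorithms for Search with Wildcards and Combinatorial Group Testing,'' \emph{Quantum Information and Computation}, vol.~14, 2014. arXiv:1210.1148.

\bibitem{asw}
A.~Ambainis, R.~\v{S}palek, and R.~de~Wolf, ``A New Quantum Lower Bound Method, with Applications to Direct Product Theorems and Time-Space Tradeoffs,'' \emph{ACM Symposium on Theory of Computing (STOC)}, 2006.

\bibitem{bss}
H.~Barnum, M.~Saks, and M.~Szegedy, ``Quantum Query Complexity and Semi-Definite Programming,'' \emph{IEEE Conference on Computational Complexity (CCC)}, 2003.

\bibitem{belovs}
A.~Belovs, ``Quantum Algorithms for Learning Symmetric Juntas via the Adversary Bound,'' \emph{Computational Complexity}, vol.~24, 2015. arXiv:1311.6777.

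\bibitem{by}
A.~Belovs and D.~Yolcu, ``One-Way Ticket to Las Vegas and the Quantum Adversary,'' arXiv:2301.02003, 2023.

\bibitem{cc}
J.~Carolan and A.~M.~Childs, ``Optimal Quantum Algorithms for Ordered Search,'' arXiv:2609.34293, 2026.

\bibitem{cmprs}
A.~Cornelissen, N.~S.~Mande, S.~Patro, N.~Raja, and S.~Sanyal, ``Quantum Search with Generalized Wildcards,'' arXiv:2511.04669, 2025.

\bibitem{vandam}
W.~van~Dam, ``Quantum Oracle Interrogation: Getting All Information for Almost Half the Price,'' \emph{IEEE Symposium on Foundations of Computer Science (FOCS)}, 1998.

\bibitem{dorfman}
R.~Dorfman, ``The Detection of Defective Members of Large Populations,'' \emph{Annals of Mathematical Statistics}, vol.~14, 1943.

\bibitem{duhwang}
D.-Z.~Du and F.~K.~Hwang, \emph{Combinatorial Group Testing and Its Applications}, 2nd ed., World Scientific, 2000.

\bibitem{fggs}
E.~Farhi, J.~Goldstone, S.~Gutmann, and M.~Sipser, ``Bound on the Number of Functions That Can Be Distinguished with $k$ Quantum Queries,'' \emph{Physical Review A}, vol.~60, 1999.

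\bibitem{grover}
L.~K.~Grover, ``A Fast Quantum Mechanical Algorithm for Database Search,'' \emph{ACM Symposium on Theory of Computing (STOC)}, 1996.

\bibitem{hns}
P.~H{\o}yer, J.~Neerbek, and Y.~Shi, ``Quantum Complexities of Ordered Searching, Sorting, and Element Distinctness,'' \emph{Algorithmica}, vol.~34, 2002.

\bibitem{knw}
A.~Krivcenko, T.~Nguyen, and R.~de~Wolf, ``Fast Quantum Algorithms for Learning Linear Threshold Functions,'' arXiv:2609.40331, 2026.

\bibitem{lmrss}
T.~Lee, R.~Mittal, B.~W.~Reichardt, R.~\v{S}palek, and M.~Szegedy, ``Quantum Query Complexity of State Conversion,'' \emph{IEEE Symposium on Foundations of Computer Science (FOCS)}, 2011.

\bibitem{spalek}
R.~\v{S}palek, ``The Multiplicative Quantum Adversary,'' \emph{IEEE Conference on Computational Complexity (CCC)}, 2008.

\bibitem{zalka}
C.~Zalka, ``Grover's Quantum Searching Algorithm Is Optimal,'' \emph{Physical Review A}, vol.~60, 1999.

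\end{thebibliography}
\end{document}
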